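\documentclass[a4paper,12pt]{amsart}

\usepackage[margin=3truecm]{geometry}
\usepackage{amsthm,amsmath,amssymb,cite}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\1}[1]{\mathbf{1}_{#1}}

\begin{document}
\title[A first-moment proof for the frog model]{A first-moment proof of the Lipschitz-type estimate for the frog model with Bernoulli initial configuration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the frog model on $\Z^d$, $d \geq 2$, active particles follow independent simple random walks and wake the sleeping particles that they meet.
Suppose that each site initially carries one particle with probability $r$ and none otherwise, and let $\mu_r$ be the time constant.
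Can, Kubota and Nakajima proved that $\mu_p(x)-\mu_q(x)$ is of order $(q-p)\|x\|$ when $p<q$ stay away from zero.
We give a short proof of their theorem, in which the upper and the lower bound both come from summing a geometric series.
For the lower bound, we count the geodesics that use as few particles as possible.
\end{abstract}

\maketitle

\section{Introduction}
The frog model describes the spread of activity through a population of random walkers on $\Z^d$, called frogs.
At time zero, the frog at the origin is awake and all the others are asleep.
An awake frog performs a simple random walk and wakes every frog on its way.
The visited region grows at a linear rate, which is encoded by a norm called the time constant.
Can, Kubota and Nakajima~\cite{CKN} showed that, for Bernoulli initial configurations, the time constant is a locally bi-Lipschitz function of the density of frogs.
The purpose of this paper is to prove their theorem by a shorter and more elementary argument.

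\subsection{The model}
Let $d \geq 2$ and $r \in (0,1]$.
Under the measure $P_r$, the variables $\omega(x)$, $x \in \Z^d$, are Bernoulli with parameter $r$, the processes $S(x)=(S_k(x))_{k \geq 0}$, $x \in \Z^d$, are simple random walks with $S_0(x)=x$, and all these objects are independent.
The site $x$ carries a frog, with trajectory $S(x)$, if and only if $\omega(x)=1$.
Put
\begin{align*}
	\tau(x,y):=
	\begin{cases}
		\inf\{k \geq 0:S_k(x)=y\} & \text{if } \omega(x)=1,\\
		\infty & \text{if } \omega(x)=0.
	\end{cases}
\end{align*}
The \emph{first passage time} from $x$ to $y$ is
\begin{align}\label{eq:T}
	T(x,y):=\inf\biggl\{ \sum_{i=1}^m \tau(x_{i-1},x_i):m \geq 1,\ x_0=x,\ x_m=y \biggr\},
\end{align}
where the $x_i$ range over $\Z^d$.
Thus $T(x,y)$ is the time of the first visit to $y$ when the process is started by waking the frog at $x$.

We mostly work under $\P_r:=P_r(\,\cdot\,|\,\omega(0)=1)$, which is again a product measure, and we write $\E_r$ for its expectation.
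By a theorem of Alves, Machado, Popov and Ravishankar~\cite{AMPR}, there is a deterministic norm $\mu_r$ on $\R^d$, the \emph{time constant}, such that for every $x \in \Z^d$,
\begin{align}\label{eq:mu}
	\lim_{k \to \infty}\frac{T(0,kx)}{k}=\mu_r(x) \qquad \P_r\text{-a.s.}
\end{align}

\subsection{Main result}
Write $\|\cdot\|$ for the $\ell^1$-norm.
We prove the following statement, which is \cite[Theorem~1.1]{CKN}.

\begin{thm}\label{thm:main}
For every $r_0 \in (0,1)$ there are $A_1,A_2 \in (0,\infty)$, depending only on $d$ and $r_0$, such that
\begin{align*}
	A_1(q-p)\|x\| \leq \mu_p(x)-\mu_q(x) \leq A_2(q-p)\|x\|
\end{align*}
whenever $r_0 \leq p<q \leq 1$ and $x \in \R^d$.
Consequently, for $x \neq 0$, the map $r \mapsto \mu_r(x)$ is strictly decreasing on $(0,1]$ and Lipschitz on compact subintervals.
\end{thm}

The corresponding estimate for the Hausdorff distance between asymptotic shapes \cite[Corollary~1.2]{CKN} is a deterministic consequence of the theorem, and we do not repeat its derivation.

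We keep the outline of \cite{CKN}.
Russo's formula reduces the theorem to estimating the total effect of removing single frogs.
This effect is bounded above by bypassing a frog of a geodesic, with the bypasses sorted by duration.
It is bounded below by resampling a frog so that it takes a shortcut.
Most of the work in \cite{CKN} goes into showing that bypasses are short on average and that shortcuts are plentiful, and these are the parts that we replace.

For the shortcuts, \cite[Section~5]{CKN} proves that the passage time to a distant $\ell^1$-sphere is very unlikely to equal its radius, through a recursion over spheres and an explicit three-step computation.
It then applies a deviation inequality for dependent lattice animals twice, to discard fast regions and long jumps.
We instead take a geodesic with the fewest frogs, bound its law by a product, and cut it each time it falls behind the $\ell^1$-distance.
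One geometric series then shows that there are linearly many pieces.
The same series controls the bypasses in expectation, which is all that Russo's formula requires.
In this way no lattice animal theorem, no tail estimate for the jumps of a geodesic and no truncation error estimate is needed.
Besides \eqref{eq:mu}, the only result on the frog model that we quote is Kubota's tail bound (Proposition~\ref{prop:tail} below), which is also the starting point of \cite{CKN}.

We now turn to earlier work.
The shape theorem was proved in \cite{AMP} for one frog per site and in \cite{AMPR} for random configurations.
Johnson and Junge~\cite{JJ} established the monotonicity of the time constant for a stochastic order on the initial law, and Kubota~\cite{Kub20} studied its continuity in that law.
Fukushima and Kubota~\cite{FK} found the order of $\mu_r$ as $r \to 0$.
For regularity estimates on time constants in first-passage percolation, see \cite{WF,KT,CD,CNN}.

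Several ideas used below have a history outside \cite{CKN}.
Proving strict inequalities between time constants by local modification goes back to van den Berg and Kesten~\cite{BK}.
Lemma~\ref{lem:word} is a form of the classical Peierls argument, and Lemma~\ref{lem:bad} is an elementary bound of the type known for greedy lattice animals \cite{CGGK}.
Can and Nakajima~\cite{CN} applied such bounds to frogs, and proved in particular that optimal paths have linear length.
Union bounds over chains of frogs appear in \cite{BDDHJ,FK}.
Finally, the gain in Lemma~\ref{lem:law} comes from two frogs making the same step, as does the gain in the three-step computation of \cite[Lemma~5.2]{CKN}.

\subsection{Organization of the paper}
Section~\ref{sect:prelim} contains the tail bound and the first-moment lemma.
In Section~\ref{sect:main} we derive Theorem~\ref{thm:main} from two bounds on the total influence of the frogs.
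These bounds are proved in Section~\ref{sect:influence}, except for the count of shortcuts, which occupies Section~\ref{sect:count}.

From now on $r_0 \in (0,1)$ is fixed and $r \in [r_0,1]$ is arbitrary.
All constants, including those implicit in the words ``large enough'', depend only on $d$ and $r_0$.
We write $\N=\{1,2,\dots\}$ and $B(x,R):=\{v \in \Z^d:\|v-x\| \leq R\}$.
The \emph{data in} a set $B \subset \Z^d$ are the pairs $(\omega(x),S(x))$, $x \in B$.

\section{Preliminaries}\label{sect:prelim}
Passage times are nonincreasing in $\omega$.
Since $\tau(x,y) \geq \|x-y\|$, they are also local: the event $\{T(u,v) \leq t\}$ depends only on the data in $B(u,t)$.
We use the following tail bound.

\begin{prop}[{Kubota~\cite[Proposition~2.4]{Kub19}}]\label{prop:tail}
There are $C_0 \in \N$ and $c,c',\alpha>0$ such that $\P_{r_0}(T(0,y) \geq t) \leq ce^{-c't^\alpha}$ for all $y \in \Z^d$ and $t \geq C_0\|y\|$.
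\end{prop}

For $u \neq z$, let $T^z(u,v)$ be the passage time from $u$ to $v$ after $\omega(u)$ has been set to $1$ and $\omega(z)$ to $0$.
It is monotone and local in the same sense as $T(u,v)$.
As in \cite[Lemma~2.1]{CKN}, the tail bound extends to it.
Indeed, $\omega$ is stochastically larger under $\P_r$ than under $P_{r_0}$, so for $t \geq C_0\|u-v\|$,
\begin{align}\label{eq:tail}
\begin{split}
	\P_r(T^z(u,v) \geq t)
	&\leq P_{r_0}\bigl( T(u,v) \geq t \,\big|\, \omega(u)=1,\,\omega(z)=0 \bigr)\\
	&\leq \frac{ce^{-c't^\alpha}}{1-r_0}=:\phi(t).
\end{split}
\end{align}
Because $T(0,y) \leq T^z(0,y)$ under $\P_r$, there is $C_1 \geq 1$ with
\begin{align}\label{eq:moment}
	\E_r[T(0,y)] \leq \E_r[T(0,y)^2]^{1/2} \leq C_1\|y\|,\qquad y \in \Z^d \setminus \{0\}.
\end{align}

Our main tool concerns \emph{words}, that is, finite and possibly empty sequences of letters from a countable alphabet.

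\begin{lem}\label{lem:word}
Let $W=a_1 \cdots a_n$ be a random word, of random length $n$, over a countable alphabet $\cA$.
Let $w:\cA \to [0,\infty)$ and $f:\cA \to \R$.
Assume that
\begin{align}\label{eq:product}
	\P(W=b_1 \cdots b_k) \leq 2\,w(b_1) \cdots w(b_k)
\end{align}
for every nonempty word $b_1 \cdots b_k$, and that $\theta:=\sum_{a \in \cA}w(a)e^{f(a)} \leq 1/2$.
Then
\begin{align*}
	\E\bigl[ (f(a_1)+\dots+f(a_n))_+ \bigr] \leq 4\theta.
\end{align*}
\end{lem}
\begin{proof}
The empty word contributes zero.
Since $s_+ \leq e^s$, the words of length $k \geq 1$ contribute at most $2\theta^k$, and $\sum_{k \geq 1}2\theta^k \leq 4\theta$.
\end{proof}

\section{Proof of the main result}\label{sect:main}
For $y,z \in \Z^d \setminus \{0\}$, abbreviate $T:=T(0,y)$ and $T^z:=T^z(0,y)$.
The \emph{total influence}
\begin{align*}
	I_r(y):=\sum_{z \neq 0}\E_r[T^z-T]
\end{align*}
adds up the expected delays caused by removing one frog.
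It satisfies the following two bounds.

\begin{prop}\label{prop:upper}
There is $C_2<\infty$ such that $I_r(y) \leq C_2\|y\|$ for all $y \neq 0$.
\end{prop}

\begin{prop}\label{prop:lower}
There is $C_3>0$ such that $I_r(y) \geq C_3\|y\|$ if $\|y\|$ is large enough.
\end{prop}

We first show that they imply the theorem.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
For $N \in \N$, the variable $T \wedge N$ depends only on the data in $B(0,N)$, so $\E_r[T \wedge N]$ is a polynomial in $r$.
For $z \neq 0$, the difference $T^z \wedge N-T \wedge N$ equals $\omega(z)$ times the decrease of $T \wedge N$ when $\omega(z)$ is switched from $0$ to $1$.
This decrease is independent of $\omega(z)$.
Russo's formula \cite[Theorem~2.32]{Gri} therefore reads
\begin{align*}
	-\frac{d}{dr}\E_r[T \wedge N]=\frac{1}{r}\sum_{z \neq 0}\E_r[T^z \wedge N-T \wedge N].
\end{align*}
As $N \to \infty$, the nonnegative quantity $T^z \wedge N-T \wedge N$ increases to $T^z-T$.
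Integrating over $[p,q]$ and using monotone convergence, we get
\begin{align*}
	\E_p[T]-\E_q[T]=\int_p^q \frac{I_r(y)}{r}\,dr.
\end{align*}
For large $\|y\|$, the right side lies between $C_3(q-p)\|y\|$ and $r_0^{-1}C_2(q-p)\|y\|$.

Take $y=kx$ with $x \in \Z^d \setminus \{0\}$.
By \eqref{eq:moment}, the variables $T(0,kx)/k$ are bounded in $L^2(\P_r)$, so \eqref{eq:mu} gives $\E_r[T(0,kx)]/k \to \mu_r(x)$.
This proves the two inequalities for $x \in \Z^d$, with $A_1:=C_3$ and $A_2:=C_2/r_0$.
They extend to $\R^d$ by homogeneity and continuity of norms.
The last assertion follows because $r_0$ is arbitrary.
\end{proof}

\section{Bounds for the total influence}\label{sect:influence}
Fix $y \neq 0$.
Since $T<\infty$ almost surely and the finite values of $\tau$ are integers, the infimum \eqref{eq:T} defining $T$ is attained.
Among the minimizers, take one with the \emph{smallest} $m$, breaking ties by a fixed enumeration of finite sequences.
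We call this sequence $0=x_0,x_1,\dots,x_m=y$ the \emph{geodesic}.
Its sites are distinct, since a loop could be erased.
Put $t_i:=\tau(x_{i-1},x_i)$, so that
\begin{align}\label{eq:geodesic}
	1 \leq \|x_i-x_{i-1}\| \leq t_i,\qquad m \leq t_1+\dots+t_m=T.
\end{align}

\subsection{Proof of Proposition~\ref{prop:upper}}
For $\ell \in \N$, call a site $z$ \emph{$\ell$-bad} if $T^z(u,v)>\ell$ for some $u,v \in B(z,\ell/(2C_0))$ with $u \neq z$.
This event depends only on the data in $B(z,2\ell)$.
By \eqref{eq:tail}, its probability is at most
\begin{align*}
	p_\ell:=(2\ell+1)^{2d}\phi(\ell).
\end{align*}
Let $N_\ell$ be the number of $\ell$-bad sites among $x_1,\dots,x_{m-1}$.

\begin{lem}\label{lem:bad}
There is $\ell_0 \in \N$ such that $\E_r[N_\ell] \leq 2 \cdot 5^d\ell^{-2}\,\E_r[T]$ for all $\ell \geq \ell_0$.
\end{lem}

\begin{proof}[\bf Proof of Proposition~\ref{prop:upper}]
If $z \neq 0$ is not one of $x_1,\dots,x_{m-1}$, then the geodesic does not use the frog at $z$, and $T^z=T$.
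If $z=x_i$ with $1 \leq i<m$, we keep the geodesic up to $x_{i-1}$ and from $x_{i+1}$ on, and join these two sites without the frog at $z$.
This gives
\begin{align*}
	T^{x_i}-T \leq T^{x_i}(x_{i-1},x_{i+1})
	=\#\bigl\{ \ell \in \N \cup \{0\}:T^{x_i}(x_{i-1},x_{i+1})>\ell \bigr\}.
\end{align*}
If an integer $\ell \geq 2C_0(t_i+t_{i+1})$ belongs to the last set, then $x_i$ is $\ell$-bad by \eqref{eq:geodesic}.
Hence
\begin{align*}
	T^{x_i}-T \leq \ell_0+2C_0(t_i+t_{i+1})+\sum_{\ell \geq \ell_0}\1{\{x_i \text{ is $\ell$-bad}\}}.
\end{align*}
Summing over $i$ and taking expectations, we obtain
\begin{align*}
	I_r(y) \leq (\ell_0+4C_0)\E_r[T]+\sum_{\ell \geq \ell_0}\E_r[N_\ell].
\end{align*}
By Lemma~\ref{lem:bad} and \eqref{eq:moment}, this is at most a constant times $\|y\|$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:bad}]
Fix one of the $(5\ell)^d$ cosets $\Lambda$ of $5\ell\Z^d$ in $\Z^d$.
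The balls $B(z,2\ell)$, $z \in \Lambda$, are disjoint, so the sites of $\Lambda$ are $\ell$-bad independently of each other.
Let $z_1,\dots,z_n$ be the $\ell$-bad sites of $\Lambda$ among $x_1,\dots,x_{m-1}$, in their order along the geodesic, and put $z_0:=0$.
The increments $a_j:=z_j-z_{j-1}$ form a word $W$ over $\Z^d$, and $\sum_j\|a_j\| \leq T$ by \eqref{eq:geodesic}.

For $W$ to equal a given word of length $k$, its $k$ partial sums must be distinct $\ell$-bad sites of $\Lambda$.
Thus \eqref{eq:product} holds with $w \equiv p_\ell$.
Take $\varepsilon:=\ell^{-d-2}$ and $f(a):=1-\varepsilon\|a\|$.
Since $p_\ell$ decays faster than every power of $\ell$, we can choose $\ell_0$ so that for $\ell \geq \ell_0$,
\begin{align*}
	\theta=e\,p_\ell\sum_{a \in \Z^d}e^{-\varepsilon\|a\|} \leq e\,p_\ell\,(3/\varepsilon)^d \leq \varepsilon/4.
\end{align*}
Lemma~\ref{lem:word} gives $\E_r[n-\varepsilon T] \leq \varepsilon$.
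As $T \geq 1$, it follows that $\E_r[n] \leq 2\varepsilon\,\E_r[T]$.
Summing over the cosets finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
For $L \in \N$, say that a site $z$ \emph{has an $L$-shortcut} if $z=x_i$ for some $i \geq 1$ and there is $j \in \{i+1,\dots,m\}$ with
\begin{align}\label{eq:shortcut}
	\|x_j-x_i\|<t_{i+1}+\dots+t_j \leq L.
\end{align}
The next proposition is proved in Section~\ref{sect:count}.

\begin{prop}\label{prop:count}
There are $L \in \N$ and $C_4>0$ such that, if $\|y\|$ is large enough,
\begin{align*}
	\sum_{z \neq 0}\P_r(z \text{ has an $L$-shortcut}) \geq C_4\|y\|.
\end{align*}
\end{prop}

\begin{proof}[\bf Proof of Proposition~\ref{prop:lower}]
We use the resampling step of \cite[Section~4.2]{CKN}.
Fix $z \neq 0$.
On an extended probability space, let $S^*$ be an independent simple random walk from $z$, and let $T^*$ be the value of $T$ when $S(z)$ is replaced by $S^*$.
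Since $T^z$ does not involve $S(z)$, the pairs $(T^z,T^*)$ and $(T^z,T)$ have the same law.

Condition on the original data, and suppose that $z=x_i$ and $j$ satisfy \eqref{eq:shortcut}.
With probability at least $(2d)^{-L}$, the walk $S^*$ is at $x_j$ at time $\|x_j-x_i\|$.
In that case the sequence $x_0,\dots,x_i,x_j,\dots,x_m$ shows that $T^*<T \leq T^z$, because its other steps do not use the frog at $z$.
As $T^z-T$ is a nonnegative integer,
\begin{align*}
	\E_r[T^z-T] \geq \P_r(T<T^z)=\P_r(T^*<T^z) \geq (2d)^{-L}\,\P_r(z \text{ has an $L$-shortcut}).
\end{align*}
Sum over $z$ and apply Proposition~\ref{prop:count}.
\end{proof}

\section{Counting the shortcuts}\label{sect:count}
It remains to prove Proposition~\ref{prop:count}.
We first bound the law of the geodesic by a product, and then apply Lemma~\ref{lem:word} to a decomposition of the geodesic into blocks.

\subsection{The law of the geodesic}
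A \emph{leg} is a pair $(v,t) \in \Z^d \times \N$.
The geodesic is recorded by the word $\Gamma$ whose letters are the legs $(x_i-x_{i-1},t_i)$, $1 \leq i \leq m$.
Let $\pi_t(v)$ be the probability that simple random walk from $0$ is at $v$ at time $t$.
Put $\kappa:=1-1/(2d)$ and
\begin{align*}
	w(v,t):=
	\begin{cases}
		\kappa\,\pi_1(v) & \text{if } t=1,\\
		\pi_t(v) & \text{if } t \geq 2.
	\end{cases}
\end{align*}
For a word $g$ of legs, let $w(g)$ be the product of the weights of its legs.
Its \emph{displacement} $v(g)$ and its \emph{duration} $t(g)$ are the sums of their first and second components, respectively.

\begin{lem}\label{lem:law}
For every word $g$ of legs, $\P_r(\Gamma=g) \leq 2w(g)$.
\end{lem}
\begin{proof}
We may assume that $\P_r(\Gamma=g)>0$.
Then $g$ determines distinct sites $x_0,\dots,x_m$ and times $t_1,\dots,t_m$ satisfying \eqref{eq:geodesic}, and we regard them as fixed.
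On $\{\Gamma=g\}$, the following hold for each $1 \leq i \leq m$:
\begin{enumerate}
	\item $S_{t_i}(x_{i-1})=x_i$;
	\item if $i<m$ and $t_{i+1}=1$, then $S_{t_i+1}(x_{i-1}) \neq x_{i+1}$.
\end{enumerate}
Indeed, if (2) failed, then $\tau(x_{i-1},x_{i+1}) \leq t_i+t_{i+1}$, and deleting $x_i$ would give a minimizer with fewer sites.

When $t_{i+1}=1$, the site $x_{i+1}$ is a neighbor of $x_i$, so (2) has conditional probability $\kappa$ given (1).
Conditions with different $i$ concern different walks and are therefore independent.
Hence
\begin{align*}
	\P_r(\Gamma=g) \leq \prod_{i=1}^m \pi_{t_i}(x_i-x_{i-1})\prod_{i=2}^m \kappa^{\1{\{t_i=1\}}}
	\leq \kappa^{-1}w(g) \leq 2w(g).
\end{align*}
\end{proof}

Call a word $g$ of legs \emph{straight} if $\|v(g)\|=t(g)$; the empty word is straight.
The factor $\kappa$ is what makes the total weight of straight words finite.

\begin{lem}\label{lem:straight}
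For all sufficiently small $\lambda>0$,
\begin{align*}
	M(\lambda):=\sum_{g \text{ straight}}w(g)e^{\lambda t(g)}<\infty.
\end{align*}
\end{lem}
\begin{proof}
Let $g$ be straight with $w(g)>0$, and choose $\eta \in \{-1,1\}^d$ with $\eta \cdot v(g)=\|v(g)\|=t(g)$.
Every leg $(v,t)$ of $g$ has $\eta \cdot v \leq \|v\| \leq t$, so every leg has $\eta \cdot v=t$.
Now $(\eta \cdot S_t(0))_{t \geq 0}$ is a simple random walk on $\Z$, and it equals $t$ at time $t$ with probability $2^{-t}$.
Therefore, for each $\eta$,
\begin{align*}
	\sum_{(v,t):\,\eta \cdot v=t}w(v,t)e^{\lambda t}
	=\kappa\,\frac{e^\lambda}{2}+\sum_{t \geq 2}\Bigl( \frac{e^\lambda}{2} \Bigr)^t=:\rho(\lambda).
\end{align*}
Summing over $\eta$ and over the number of legs gives $M(\lambda) \leq 2^d\sum_{k \geq 0}\rho(\lambda)^k$.
This is finite for small $\lambda$, because $\rho$ is continuous at $0$ and $\rho(0)=(\kappa+1)/2<1$.
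\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}
A \emph{block} is a straight word followed by one arbitrary leg.
Let $\cA$ be the set of blocks.
Cut $\Gamma$ from left to right by repeatedly removing the shortest initial segment that is not straight, or all that remains if there is no such segment.
This writes $\Gamma$ as a concatenation of blocks $b_1,\dots,b_n$, of which only the last can be straight.
By Lemma~\ref{lem:law}, the word $b_1 \cdots b_n$ over $\cA$ satisfies \eqref{eq:product}.

We claim that $\E_r[n]$ grows linearly in $\|y\|$.
Fix $\lambda \in (0,1/(2C_1)]$ with $M(\lambda)<\infty$, and choose $\sigma \in \{-1,1\}^d$ with $\sigma \cdot y=\|y\|$.
For a straight word $g$ we have $\sigma \cdot v(g) \leq t(g)$.
For a single leg we use $\sum_v\pi_t(v)e^{\lambda\sigma \cdot v}=(\cosh\lambda)^t \leq e^{\lambda^2t/2}$.
Splitting each block into its straight part and its last leg, we get
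\begin{align*}
	\sum_{b \in \cA}w(b)e^{\lambda\sigma \cdot v(b)-\lambda^2t(b)}
	\leq M(\lambda)\sum_{t \geq 1}e^{-\lambda^2t/2}=:Z<\infty.
\end{align*}
Fix $K \geq 1$ with $e^{-K}Z \leq 1/2$; neither $\lambda$ nor $K$ depends on $y$ or $r$.
Lemma~\ref{lem:word} applies to
\begin{align*}
	f(b):=\lambda\sigma \cdot v(b)-\lambda^2t(b)-K.
\end{align*}
The displacements of the blocks add up to $y$ and their durations to $T$, so the lemma yields
\begin{align*}
	\lambda\|y\|-\lambda^2\,\E_r[T]-K\,\E_r[n] \leq 2.
\end{align*}
By \eqref{eq:moment} and the choice of $\lambda$, we have $\lambda^2\,\E_r[T] \leq \lambda\|y\|/2$.
Hence
\begin{align}\label{eq:blocks}
	\E_r[n] \geq \frac{\lambda}{2K}\|y\|-2,
\end{align}
which proves the claim.

Finally, let $L:=\lceil 4KC_1/\lambda \rceil$.
At most $T/L$ blocks have duration greater than $L$.
Discard these, together with $b_1$ and $b_n$.
Each remaining block describes a piece $x_i,\dots,x_j$ of the geodesic with $i \geq 1$.
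It is not straight and has duration at most $L$, so \eqref{eq:shortcut} holds and $x_i$ has an $L$-shortcut.
Different blocks start at different sites.
Thus, by \eqref{eq:blocks} and \eqref{eq:moment},
\begin{align*}
	\sum_{z \neq 0}\P_r(z \text{ has an $L$-shortcut})
	\geq \E_r[n]-2-\frac{\E_r[T]}{L}
	\geq \frac{\lambda}{4K}\|y\|-4.
\end{align*}
The proposition follows with $C_4:=\lambda/(8K)$.
\qed

\end{document}
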